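# The arithmetic Levi-Civita connection is free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buium and Miller attach a family of Frobenius lifts on $\mathrm{GL}_n$, the graded arithmetic Levi-Civita connection, to a Weil monoid of size $n$ equipped with metrics and torsion symbols. For $n\ge2$ they prove that its characteristic classes are non-zero if the monoid is abelian, the torsion vanishes at the identity, and the metric is sufficiently general. We remove all three hypotheses. We show that the lifts of each degree always generate a free monoid. Apart from an explicit exception in dimension two, the lifts of all degrees together do so as well. This determines the Atiyah extension and shows that the classes are independent of the metric. We also show that the Riemann tensor never vanishes, and we prove a conjecture of Buium and Miller on the Lie class of a Weil monoid.

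## 1. Introduction

### 1.1. Setting

We follow [BM2]. Let $p$ be an odd prime, $R$ the completed maximal unramified extension of $\mathbb Z_p$, and $\pi$ a prime element of a finite Galois extension of $\mathbb Q_p$. Fix $n\ge2$ and an $n\times n$ matrix $x$ of indeterminates. Put
$$\mathcal O=R[\pi],\qquad \mathbb F=\mathcal O/\pi\mathcal O,\qquad \mathcal A=\mathcal O[x,\det(x)^{-1}]^{\wedge},$$
where the completion is $p$-adic. If $a$ is a matrix and $Q$ is a power of $p$, then $a^{(Q)}=(a_{ij}^Q)$. A *Frobenius lift of degree $s$* is a ring endomorphism congruent modulo $\pi$ to the $p^s$-th power map. Monoids and associative algebras need not have an identity.

Fix $c\ge1$ and a *Weil monoid* $\mathfrak D=\bigsqcup_{s\in c\mathbb N}\mathfrak D^{(s)}$. This means that $\mathfrak D^{(s)}=\{\phi_1^{(s)},\dots,\phi_n^{(s)}\}$ consists of $n$ distinct Frobenius lifts of degree $s$ on $\mathcal O$, and that $\mathfrak D$ is closed under composition. These lifts are automorphisms, so
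$$X\mathfrak D^{(s)}=\mathfrak D^{(s)}X=\mathfrak D^{(s+\deg X)}\qquad(X\in\mathfrak D).\tag{1.1}$$
An *abstract* Weil monoid is a cancellative monoid graded by $c\mathbb N$ with $n$ elements in each degree. It also satisfies (1.1).

For each $s$ fix a *metric*, that is, a symmetric matrix $q=q^{(s)}\in\mathrm{GL}_n(\mathcal O)$. Fix also a *torsion symbol* $L=L^{(s)}=(L^k_{ij})$. This is a family of restricted power series over $\mathcal O$ in $n$ matrix variables, antisymmetric in $i,j$. When $s$ is fixed we write
$$Q=p^s,\qquad \phi_i=\phi_i^{(s)},\qquad g=x^tqx,\qquad A_i=x^{(Q)t}\phi_i(q)\,x^{(Q)}.$$
By [BM1, Theorem 1.1] there are unique Frobenius lifts $F_1,\dots,F_n$ of degree $s$ on $\mathcal A$, extending $\phi_1,\dots,\phi_n$, such that the matrices $\Lambda_i=(x^{(Q)})^{-1}F_i(x)$ satisfy
$$\Lambda_i^tA_i\Lambda_i=g^{(Q)},\tag{M}$$
$$(\Lambda_i-1)_{kj}-(\Lambda_j-1)_{ki}=\pi L^k_{ij}(\Lambda_1,\dots,\Lambda_n).\tag{T}$$
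Note that $\Lambda_i\equiv1\pmod\pi$. Write $\nabla_{\phi_i}=F_i$. The family $(\nabla_X)_{X\in\mathfrak D}$ is the *graded arithmetic Levi-Civita connection*. Extend $\nabla$ linearly to $\mathfrak d=\mathbb Z[\mathfrak D]$.

The *Atiyah extension* $\mathfrak l$ is the subalgebra of $\mathrm{End}_{\mathbb Z}(\mathcal A)$ generated by the $\nabla_X$. By linear independence of characters, it is the monoid algebra of the monoid they generate, and it is graded by degree. Let $\mathfrak n$ be the kernel of the restriction map $\mathfrak l\to\mathfrak d$, and put
$$\mathcal S(a,b)=\nabla_a\nabla_b-\nabla_{ab},\qquad \mathcal R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}.$$
Modulo $\mathfrak n^2$ these are cocycles. Their classes are the *characteristic classes*
$$h_\nabla\in H^2_{\rm Hoch}(\mathfrak d,\mathfrak n/\mathfrak n^2),\qquad \kappa_\nabla\in H^2_{\rm Lie}(\mathfrak d,\mathfrak n/\mathfrak n^2).$$
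Replacing $\mathfrak l$ by the free algebra on $\mathfrak D^{(c)}$, and $\nabla$ by a linear section, gives classes $h_{\mathfrak D}$ and $\kappa_{\mathfrak D}$ for any abstract Weil monoid.

We write the *Riemann tensor* in degree $s$ as
$$\mathbf R_{ijkl}=\pi^{-1}\big(x^{(Q^2)t}\,q^{(Q^2)}\,\mathcal R(\phi_i,\phi_j)(x)\big)_{lk}\in\mathcal A .$$
In the notation of [BM2] this is $\sum_m x_{ml}^{Q^2}R^{(s)}_{ijkm}$. The two tensors determine each other and agree at $x=1$.

### 1.2. Previously known results

Buium [Bu17, Bu19] introduced the connection in the unramified setting. He proved congruences modulo $p$ for its curvature, and non-vanishing theorems, notably for conformal metrics in dimension two. In the present setting, the best results known to me are the following, all due to Buium and Miller.

**(a)** [BM2, Theorem 1.2]. Suppose that $\mathfrak D$ is abelian and $L^{(c)}(1)=0$. Then, in degree $c$,
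$$\mathbf R_{ijkl}\equiv-\tfrac12(\delta_{jl}q_{ik}-\delta_{jk}q_{il}-\delta_{il}q_{jk}+\delta_{ik}q_{jl})\pmod{(\pi,\,x-1)},\tag{1.2}$$
where $\delta_{ij}a=(\phi_i\phi_ja-a^{Q^2})/\pi$.

**(b)** [BM2, Theorem 1.3 and §3.8]. Under the same hypotheses, $\kappa_\nabla$ and $h_\nabla$ are non-zero if the metric is "sufficiently general". This means that the right side of (1.2) is non-zero modulo $\pi$ for some indices.

**(c)** [BM2, §2.3]. One has $h_{\mathfrak D}\ne0$. One has $\kappa_{\mathfrak D}\neq0$ if $\mathfrak D^{(c)}$ contains two distinct commuting elements. The authors expect that $\kappa_{\mathfrak D}\ne0$ for all $n\geq2$.

Since $n\ge2$, the ring $\mathcal O$ is ramified over $R$, so $\delta_{ij}R\subset\pi\mathcal O$. Thus (b) applies to no metric with entries in $R$. In particular it excludes the Euclidean metric and every integral quadratic form.

### 1.3. New results

Call the data *exceptional* if $n=2$ and, for some $s$, both diagonal entries of $q^{(s)}$ are divisible by $\pi$. Otherwise call them *regular*. All data with $n\ge3$ are regular, and so are the canonical sequences of metrics in [BM2, §4.2].

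In the following theorems the Weil monoid, metrics and torsion symbols are arbitrary unless a hypothesis is stated.

**Theorem A (freeness).**

1. For each $s$, the lifts $\nabla_X$ with $X\in\mathfrak D^{(s)}$ are free generators of a free monoid.
2. If the data are regular, the whole family $(\nabla_X)_{X\in\mathfrak D}$ freely generates a free monoid.

Part (2) can fail for exceptional data; see Example 4.2.

Let $h_\nabla^m\in H^{2m}_{\rm Hoch}(\mathfrak d,\mathfrak n^m/\mathfrak n^{m+1})$ be the $m$-th cup power of $h_\nabla$. It is represented by $\mathcal S(a_1,a_2)\cdots\mathcal S(a_{2m-1},a_{2m})$. Let $\kappa_\nabla^m$ be the Lie class represented by the alternating sum of this cocycle over all permutations of its arguments. Call an element of an abelian group *primitive* if some homomorphism to $\mathbb Z$ sends it to $1$. Such an element generates an infinite cyclic direct summand.

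**Theorem B (characteristic classes).**

1. The classes $\kappa_\nabla$ and $h_\nabla^m$, for all $m\ge1$, are primitive, and in particular non-zero. So is $\kappa_{\mathfrak D}$, for every abstract Weil monoid of size $n\ge2$.
2. If $\mathfrak D$ is abelian, then $\kappa_\nabla^m$ is primitive for $2m\le n$ and zero for $2m>n$.
3. If the data are regular, then $\mathfrak l\to\mathfrak d$ is canonically the multiplication map $\bigoplus_{r\ge1}\mathfrak d^{\otimes r}\to\mathfrak d$. Hence the classes are independent of the metrics and torsion symbols. As left $\mathfrak d$-modules,
$$\mathfrak n^m/\mathfrak n^{m+1}\cong(\mathbb Z\oplus\mathfrak d)\otimes\mathfrak d^{\otimes2m}.$$
Every Hochschild $2$-cocycle of $\mathfrak d$ with values in a bimodule $M$ is the image of $\mathcal S$ under a unique bimodule map $\mathfrak n/\mathfrak n^2\to M$.

For $n=1$ the algebra $\mathfrak d$ is free and the classes vanish. So $n\ge2$ is the exact condition for $\kappa_\nabla\neq0$.

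Let $C$ denote the Cartier operator, and put $W=p^{-1}\big(g^{(p)}-x^{(p)t}q^{(p)}x^{(p)}\big)$.

**Theorem C (curvature).**

1. Suppose that $\phi_i,\phi_j\in\mathfrak D^{(s)}$ commute. Then the form $\pi Q^{-2}d\mathbf R_{ijkl}$ is integral, and modulo $\pi$,
$$C^{2s-1}\big(\pi Q^{-2}\,d\mathbf R_{ijkl}\big)=\tfrac12\,d\,(W_{ik}-W_{il}-W_{jk}+W_{jl}).$$
If $i\ne j$, then $\mathbf R_{ijij}\not\equiv0\pmod p$. This is sharp: if $q$ has entries in $R$ and $L=0$, then $\mathbf R_{ijkl}\equiv0\pmod{p/\pi}$ for all $k,l$.
2. One has $\mathcal R(X,Y)(x)\ne0$ for all distinct $X,Y\in\mathfrak D$ of equal degree. For regular data this holds for all distinct $X,Y\in\mathfrak D$.

Proposition 6.2 also extends (1.2) to all of $\mathrm{GL}_n$ and to arbitrary data.

The main tool is the divided differential $p^{-s}F_i^*$ modulo $\pi$. It turns out to be independent of the torsion and of the automorphisms $\phi_i$. From a product of such operators, the Cartier operator recovers the last factor and a torus grading recovers the first.

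The link between divided Frobenius and the Cartier operator goes back to Mazur; see [DI]. The use of top-degree forms in Lemma 3.1 follows an idea of Mehta and Srinivas [MS]. Once freeness is known, the description of the tensor algebra in Theorem B(3) is that of Cuntz and Quillen [CQ].

## 2. The divided differential

**Lemma 2.1 (Koszul's formula).** Let $\Gamma_{ijk}$ be elements of an abelian group. Put $S_{ijk}=\Gamma_{ijk}+\Gamma_{ikj}$ and $T_{ijk}=\Gamma_{ijk}-\Gamma_{jik}$. Then
$$2\Gamma_{ijk}=S_{ijk}+S_{jik}-S_{kij}+T_{ijk}-T_{jki}+T_{kij}.$$

*Proof.* Expand the right side. ∎

Let $\Omega=\bigoplus\mathcal A\,dx_{ab}$ be the module of continuous differentials over $\mathcal O$. A Frobenius lift $F$ preserving $\mathcal O$ acts on $\Omega$ by $F^*(a\,db)=F(a)\,dF(b)$, and $(FF')^*=F^*F'^*$.

Let $\mathcal K=\mathbb F(x)$ and $\Omega_{\mathcal K}=\Omega^1_{\mathcal K/\mathbb F}$. We use the same letters for $q,g$ and their reductions. An additive map $\xi$ is *$Q$-linear* if $\xi(f\omega)=f^Q\xi(\omega)$.

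Fix a metric $q$. For any integer $s\ge0$, with $Q=p^s$, define over $\mathcal K$
$$D_sf=f^{Q-1}df,\qquad z=xg^{-1},\qquad E^s_{jk}=D_s(g_{jk})-\sum_{a,b}D_s(q_{ab}x_{aj}x_{bk}).$$
The matrix $E^s$ is symmetric, $E^0=0$, and $E^1=dW$. Let $\xi_i^s$ be the $Q$-linear endomorphism of $\Omega_{\mathcal K}$ given by
$$\xi^s_i(dx_{aj})=D_sx_{aj}+\frac12\sum_k z_{ak}^Q\,(E^s_{jk}+E^s_{ik}-E^s_{ij}).\tag{2.1}$$

**Proposition 2.2.** The Levi-Civita lifts of degree $s$ satisfy $F_i^*\Omega\subset Q\Omega$, and $Q^{-1}F_i^*$ reduces to $\xi_i^s$ modulo $\pi$.

*Proof.* The entries of $dA_i$ and $d(g^{(Q)})$ lie in $Q\Omega$. Since $\phi_i(q)\equiv q^{(Q)}\pmod\pi$, the matrix $Q^{-1}(d(g^{(Q)})-dA_i)$ reduces to $E^s$.

Suppose that $\alpha\in\mathcal O$ divides $Q$ and that all the $d\Lambda_i$ have entries in $\alpha\Omega$. This holds for $\alpha=1$. Let $\lambda_i$, $\varepsilon$ and $G$ be the reductions of $\alpha^{-1}d\Lambda_i$, $Q/\alpha$ and $g^{(Q)}$.

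Differentiate (M), divide by $\alpha$ and reduce modulo $\pi$. This gives
$$\lambda_i^tG+G\lambda_i=\varepsilon E^s .$$
By the chain rule, the differential of the right side of (T) lies in $\pi\alpha\Omega$. Hence $(\lambda_i)_{kj}=(\lambda_j)_{ki}$. Lemma 2.1, applied to $\Gamma_{ijk}=(G\lambda_i)_{kj}$, now gives
$$2(G\lambda_i)_{kj}=\varepsilon\,(E^s_{jk}+E^s_{ik}-E^s_{ij}).\tag{2.2}$$

If $Q/\alpha$ is not a unit, then all $\lambda_i$ vanish and we may replace $\alpha$ by $\pi\alpha$. So we may take $\alpha=Q$ and $\varepsilon=1$. Then $dF_i(x)=d(x^{(Q)}\Lambda_i)$ is divisible by $Q$, and the quotient reduces to
$$D_sx+x^{(Q)}\lambda_i=D_sx+z^{(Q)}G\lambda_i .$$
By (2.2), this is (2.1). ∎

For $X=\phi_i^{(s)}$, write $\xi_X$ for the operator $\xi^s_i$ formed with the metric $q^{(s)}$. If $F=\nabla_{X_1}\cdots\nabla_{X_t}$ has degree $r$, then
$$p^{-r}F^*\bmod\pi=\xi_{X_1}\cdots\xi_{X_t}.\tag{2.3}$$
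The degree $r$ is determined by $F$ modulo $\pi$. Therefore the product in (2.3) depends only on $F$.

Put $\theta=x^tq\,dx$. Since $x^tqz=1$, formula (2.1) gives
$$(\xi^s_j-\xi^s_i)(\theta_{lk})=\tfrac12\,(E^s_{ik}-E^s_{il}-E^s_{jk}+E^s_{jl}).\tag{2.4}$$

Let $\mathcal B=\mathbb F[x_{ab}^{\pm1},\det(x)^{-1}]$. Grade $\mathcal B$ and $\Omega_{\mathcal B}=\Omega^1_{\mathcal B/\mathbb F}$ by $\mathbb Z^n$, giving $x_{ab}$ and $dx_{ab}$ the *weight* $e_b$, the $b$-th standard basis vector. The form $E^s_{jk}$ has weight $Q(e_j+e_k)$. Since $z=q^{-1}(x^t)^{-1}$, the entry $z_{ak}$ has weight $-e_k$.

**Lemma 2.3.** Let $s\ge1$.

1. If $i\ne j$, then $E^s_{ij}\neq0$ and $E^s_{ii}-2E^s_{ij}+E^s_{jj}\neq0$. Consequently $\xi_i^s\ne\xi_j^s$.
2. One has $E^s_{ii}\ne0$, unless $n=2$ and $q$ is antidiagonal modulo $\pi$.

*Proof.* Let $\partial=x_{ab}\,\partial/\partial x_{ab}$. If $u$ is a scalar multiple of a monomial, then $\partial u\in\mathbb F_pu$, so $\langle D_su,\partial\rangle=(\partial u)^Q$. Hence
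$$\langle E^s_{ij},\partial\rangle=g_{ij}^{Q-1}\partial g_{ij}-(\partial g_{ij})^Q .$$

Suppose that $E^s_{ij}=0$, where $i=j$ is allowed. The polynomial $g_{ij}$ is non-zero, and $\partial g_{ij}/g_{ij}$ equals its own $Q$-th power, so it is constant. Thus all monomials of $g_{ij}$ have the same exponent of $x_{ab}$ modulo $p$. These exponents are at most $2<p$, so they are equal. This holds for all $a,b$, so $g_{ij}$ has just one monomial.

For $i\ne j$, the polynomial $g_{ij}$ has one monomial for each non-zero entry of $q$ modulo $\pi$. There are at least $n\ge2$ of these, so $E^s_{ij}\ne0$. The forms $E^s_{ii},E^s_{ij},E^s_{jj}$ have distinct weights, so the stated combination is non-zero. Now (2.4) with $(k,l)=(i,j)$ gives $\xi_i^s\neq\xi_j^s$.

For (2), a non-degenerate quadratic form in $n\geq 2$ variables has just one monomial only if $n=2$ and its matrix is antidiagonal. ∎

## 3. Freeness in a fixed degree

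The Cartier operator $C$ is an additive operator defined on closed forms over $\mathcal K$; see [Ka, Theorem 7.2]. It kills exact forms and satisfies
$$C(f^p\,d\log h_1\wedge\dots\wedge d\log h_r)=f\,d\log h_1\wedge\dots\wedge d\log h_r.$$

**Lemma 3.1.** Fix $q$ and $i$, and let $s\ge1$.

1. The image of $\xi_i^s$ consists of closed forms, and $C\xi_i^s=\xi_i^{s-1}$. In particular $C^s\xi_i^s=\xi_i^0=\mathrm{id}$.
2. The operator $\xi_i^s$ sends every $\mathcal K$-spanning subset of $\Omega_{\mathcal K}$ to a spanning subset.

*Proof.* We have $D_sh=h^{p^s}d\log h$ for $h\ne0$, and $\pm\frac12\in\mathbb F_p$. So (2.1) shows that for each $\omega\in\Omega_{\mathcal K}$ there are finitely many $f_\nu\in\mathcal K$ and $h_\nu\in\mathcal K^\times$, independent of $s$, such that
$$\xi^s_i\omega=\sum_\nu f_\nu^{p^s}\,d\log h_\nu\qquad\text{for all }s\ge0 .$$
Also $\xi_i^0=\mathrm{id}$, because $E^0=0$. This proves (1).

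Let $\omega_1,\dots,\omega_{n^2}$ be a basis of $\Omega_{\mathcal K}$. Taking the wedge product of these expressions gives
$$C^s(\xi^s_i\omega_1\wedge\dots\wedge\xi^s_i\omega_{n^2})=\omega_1\wedge\dots\wedge\omega_{n^2}\ne0 .$$
So the $\xi^s_i\omega_r$ form a basis, which proves (2). ∎

**Proof of Theorem A(1).** Two equal products of $F_1,\dots,F_n$ have the same degree, hence the same length. By (2.3), it suffices to show that
$$\xi^s_{i_1}\cdots\xi^s_{i_t}=\xi^s_{j_1}\cdots\xi^s_{j_t}$$
forces $i_r=j_r$ for all $r$.

Applying $C^{(t-1)s}$ gives $\xi^s_{i_t}=\xi^s_{j_t}$, so $i_t=j_t$ by Lemma 2.3(1). The two products of the first $t-1$ factors are $Q^{t-1}$-linear, and they agree on the image of $\xi^s_{i_t}$. That image spans $\Omega_{\mathcal K}$, so they are equal. Conclude by induction on $t$. ∎

This proof does not use that the $\phi_i$ are distinct. It therefore also applies to Buium's unramified Levi-Civita connection attached to a single metric [Bu19].

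## 4. Freeness in all degrees

Assume that the data are regular. The forms $\omega_{aj}=d\log x_{aj}$ are a basis of $\Omega_{\mathcal B}$, and they have weight zero. For $X=\phi_i^{(s)}$, formula (2.1) reads
$$\xi_X\omega_{aj}=\omega_{aj}+\frac12\sum_k(z_{ak}/x_{aj})^Q(E^s_{jk}+E^s_{ik}-E^s_{ij}).$$
The three terms in the $k$-th summand have weights $0$, $Q(e_i-e_j)$ and $Q(e_i-e_k)$.

Let $\xi_{X,m}$ be the $Q$-linear map sending each $\omega_{aj}$ to the component of $\xi_X\omega_{aj}$ of weight $Q(e_i-e_m)$. Then $\xi_X=\sum_{m=1}^n\xi_{X,m}$, and $\xi_{X,m}$ sends weight $\mu$ to weight $Q\mu+Q(e_i-e_m)$. For $m\neq i$ we have
$$\xi_{X,m}\,\omega_{ai}=-\tfrac12(z_{am}/x_{ai})^QE^s_{ii}.$$
The matrix $z$ is invertible, and $E^s_{ii}\ne0$ by Lemma 2.3(2). Hence
$$\xi_{X,m}\ne0\qquad(m\ne i).\tag{4.1}$$

Let $\Omega'\subset\Omega_{\mathcal B}$ be the sum of the components with weight in $p\mathbb Z^n$. It spans $\Omega_{\mathcal K}$ and is preserved by every $\xi_X$.

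For each $X=\phi_i^{(s)}$ choose an index $m\ne i$. Let $\mathrm{pr}_X$ be the projection of $\Omega_{\mathcal B}$ onto the components with weight in $p^s(e_i-e_m)+p^{s+1}\mathbb Z^n$.

**Lemma 4.1.** Let $X,X_1,\dots,X_t\in\mathfrak D$, with $t\ge1$ and $\deg X_1\ge\deg X$. Then $\mathrm{pr}_X\,\xi_{X_1}\cdots\xi_{X_t}$ is non-zero on $\Omega'$ if and only if $X_1=X$.

*Proof.* Write $X=\phi_i^{(s)}$ and $X_1=\phi_j^{(r)}$. The set $U=\xi_{X_2}\cdots\xi_{X_t}\Omega'$ lies in $\Omega'$, and it spans $\Omega_{\mathcal K}$ by Lemma 3.1(2). All weights in $\xi_{X_1,l}U$ are congruent to $p^r(e_j-e_l)$ modulo $p^{r+1}$.

If $r>s$, then $\mathrm{pr}_X$ kills all these components. Suppose that $r=s$. Since $p$ is odd and $m\neq i$, the congruence $e_j-e_l\equiv e_i-e_m\pmod p$ holds only for $(j,l)=(i,m)$. So $\mathrm{pr}_X\xi_{X_1}$ vanishes on $U$ if $X_1\ne X$.

If $X_1=X$, then $\mathrm{pr}_X\xi_{X_1}$ agrees on $U$ with $\xi_{X,m}$. This map is $Q$-linear and non-zero by (4.1), so it cannot vanish on the spanning set $U$. ∎

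**Proof of Theorem A(2).** Suppose that $\nabla_{X_1}\cdots\nabla_{X_t}=\nabla_{Y_1}\cdots\nabla_{Y_u}$. We may assume $\deg X_1\le\deg Y_1$. By (2.3) and Lemma 4.1 with $X=X_1$, we get $Y_1=X_1$.

The map $\nabla_{X_1}$ is injective. Indeed, it is injective modulo $\pi$, it sends $\pi$ to a unit multiple of $\pi$, and $\mathcal A$ is $\pi$-torsion free and $\pi$-adically separated. So we may cancel it on the left. By comparing degrees, one remaining word is empty exactly when the other is. Conclude by induction. ∎

**Example 4.2 (regularity cannot be dropped).** Take $n=2$, for instance with $\pi=\sqrt p$. Label $\mathfrak D$ so that $\phi_1^{(2c)}=X^2$, where $X=\phi_1^{(c)}$. For all $s$ let
$$L^{(s)}=0,\qquad q^{(s)}=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $g_{11}=x_{11}x_{21}$ and $g_{22}=x_{12}x_{22}$.

The functions $x_{12},x_{22},g_{11},g_{12}$ have Jacobian $\pm\frac12\det x$, so they are étale coordinates on $\mathrm{GL}_2$. Hence there is a unique Frobenius lift $F_1^{(s)}$ extending $\phi_1^{(s)}$ that raises these four functions to the power $p^s$. Define $F_2^{(s)}$ in the same way from $\phi_2^{(s)}$ and $x_{11},x_{21},g_{22},g_{12}$.

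Both lifts send $g$ to $g^{(Q)}$, which is (M). The second column of $\Lambda_1-1$ and the first column of $\Lambda_2-1$ vanish, which gives (T). So these are the Levi-Civita lifts. By uniqueness, $F_1^{(c)}F_1^{(c)}=F_1^{(2c)}$. That is, $\nabla_X\nabla_X=\nabla_{X^2}$.

## 5. Characteristic classes

In this section $\phi_i$ and $F_i$ have degree $c$. The ideal $\mathfrak n$ vanishes in degree $c$, so $\mathfrak n^m/\mathfrak n^{m+1}$ is concentrated in degrees at least $2mc$. Its component of degree $2mc$ equals that of $\mathfrak n^m$, and hence is a subgroup of $\mathfrak l$. We call it the *bottom component*.

The left and right actions of $\mathfrak d$ raise degrees, so their values have bottom component zero. By Theorem A(1), distinct words in $F_1,\dots,F_n$ are distinct members of the monoid basis of $\mathfrak l$.

**Proof of Theorem B(1).** In $\mathfrak d$ put $\Sigma=\phi_1+\dots+\phi_n$ and $\Delta=\phi_1-\phi_2$. By (1.1), both $\phi_i\Sigma$ and $\Sigma\phi_i$ equal the sum of all elements of $\mathfrak D^{(2c)}$. Therefore
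$$[\Sigma,\phi_1]=0,\qquad\Sigma\Delta=\Delta\Sigma=0.\tag{5.1}$$

For a Lie $2$-cochain $f$, let $\ell(f)$ be the coefficient of $F_2F_1$ in the bottom component of $f(\Sigma,\phi_1)$. If $f$ is the coboundary of $b$, then (5.1) gives
$$f(\Sigma,\phi_1)=\Sigma\cdot b(\phi_1)-\phi_1\cdot b(\Sigma),$$
so $\ell(f)=0$. On the other hand $\mathcal R(\Sigma,\phi_1)=\sum_j[F_j,F_1]$, so $\ell(\mathcal R)=1$. Thus $\kappa_\nabla$ is primitive.

This argument uses only (1.1) and the freeness of the generators of degree $c$. It therefore also proves that $\kappa_{\mathfrak D}$ is primitive.

For a Hochschild $2m$-cochain $f$, let $\ell_m(f)$ be the coefficient of $F_1^{2m}$ in the bottom component of $f(\Sigma,\Delta,\dots,\Sigma,\Delta)$. For a coboundary, the inner terms vanish by (5.1), and the two outer terms have bottom component zero. So $\ell_m$ vanishes on coboundaries. The cocycle representing $h_\nabla^m$ takes the value
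$$\big((F_1+\dots+F_n)(F_1-F_2)\big)^m .$$
Hence $\ell_m(h_\nabla^m)=1$. ∎

**Proof of Theorem B(2).** First let $2m\le n$, and evaluate Lie cochains at $(\phi_1,\dots,\phi_{2m})$. Since $\mathfrak d$ is commutative, coboundaries give values with bottom component zero. In the cocycle representing $\kappa^m_\nabla$, the terms containing a factor $\nabla_{\phi_a\phi_b}$ cancel in pairs. What remains is
$$\sum_\sigma\mathrm{sgn}(\sigma)F_{\sigma(1)}\cdots F_{\sigma(2m)}.$$
The coefficient of $F_1\cdots F_{2m}$ is $1$, so $\kappa_\nabla^m$ is primitive.

For the vanishing, let $P=\mathbb Z\oplus\mathfrak d$ and $P^e=P\otimes P$, and let $M$ be any bimodule. Let $B_\bullet=P\otimes\mathfrak d^{\otimes\bullet}\otimes P$ be the normalized bar resolution of $P$. Let $K_\bullet=P^e\otimes\bigwedge^\bullet\mathfrak d$ be the Koszul complex of the map $a\mapsto a\otimes1-1\otimes a$.

The Hochschild and Lie cochain complexes are $\mathrm{Hom}_{P^e}(B_\bullet,M)$ and $\mathrm{Hom}_{P^e}(K_\bullet,M)$. Antisymmetrization of cochains is induced by the chain map $\epsilon:K_\bullet\to B_\bullet$ that antisymmetrizes tensors.

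By (1.1), the ring $P$ is generated by $\phi_1,\dots,\phi_n$. Hence $I=\ker(P^e\to P)$ is generated by the $n$ elements $\phi_i\otimes1-1\otimes\phi_i$. Let $K'_\bullet$ be the Koszul complex on these elements. The map $K_1\to I$ lifts to a map $K_1\to K'_1$, whose exterior powers form a chain map $K_\bullet\to K'_\bullet$.

By the comparison theorem [We, §2.2], a complex of projectives augmented to $P$ maps to a resolution of $P$ over the identity, uniquely up to homotopy. So there is a map $K'_\bullet\to B_\bullet$, and $\epsilon$ is homotopic to the composite $K_\bullet\to K'_\bullet\to B_\bullet$. Since $K'_r=0$ for $r>n$, antisymmetrization is zero on cohomology in degrees greater than $n$. Thus $\kappa^m_\nabla=0$ for $2m>n$. ∎

**Proof of Theorem B(3).** By Theorem A(2), $\mathfrak l$ is the free algebra on $\mathfrak D$, that is, $\bigoplus_{r\ge1}\mathfrak d^{\otimes r}$. Under this identification $\nabla$ is the inclusion of $\mathfrak d$, and restriction is multiplication. This description involves neither metrics nor torsion. For the rest we follow [CQ].

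Adjoin a unit to $\mathfrak l$ and put $\nabla_1=1$. Consider the elements
$$\nabla_{X_0}\,\mathcal S(X_1,X_2)\cdots\mathcal S(X_{2r-1},X_{2r}),$$
where $r\ge0$, $X_0\in\mathfrak D\cup\{1\}$ and $X_1,\dots,X_{2r}\in\mathfrak D$. Each equals the word $\nabla_{X_0}\cdots\nabla_{X_{2r}}$ plus shorter words, and every word arises exactly once. So these elements form a basis.

Let $J_m$ be the span of those with $r\ge m$. Then $J_1=\mathfrak n$ and $J_m\subset\mathfrak n^m$. We have the identities
$$\nabla_X\nabla_Y=\nabla_{XY}+\mathcal S(X,Y),$$
$$\mathcal S(X,Y)\nabla_Z=\nabla_X\mathcal S(Y,Z)-\mathcal S(XY,Z)+\mathcal S(X,YZ).$$
By induction on $r$ they show that $J_m$ is a two-sided ideal. It follows that $J_mJ_1\subset J_{m+1}$. Hence $J_m=\mathfrak n^m$, which gives the formula for $\mathfrak n^m/\mathfrak n^{m+1}$.

A Hochschild $2$-cocycle $f$ with values in $M$ makes $\mathfrak d\oplus M$ an algebra, with product
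$$(a,u)(b,v)=(ab,\ av+ub+f(a,b)).$$
By freeness, $\nabla_a\mapsto(a,0)$ extends to a homomorphism on $\mathfrak l$. It sends $\mathfrak n$ into $M$, kills $\mathfrak n^2$, and takes $\mathcal S$ to $f$. The induced bimodule map is unique because the values of $\mathcal S$ generate $\mathfrak n$. ∎

**Remark.** In [BM2, §3.5] the map from the free algebra on $\mathfrak D^{(c)}$ to $\mathfrak l$ is described as surjective. By Theorem A it is injective, and for regular data it is not surjective. If one instead defines the Atiyah extension as the image of this map, then Theorem A(1) gives $\kappa_\nabla=\kappa_{\mathfrak D}$ and $h_\nabla=h_{\mathfrak D}$ for all data. So the classes are non-zero under either convention.

## 6. The Riemann tensor

**Lemma 6.1.** Let $t\geq1$ and $f\in p\pi\mathcal A$. Suppose that $df\in p^t\Omega$, and let $\eta$ be the reduction of $p^{-t}df$. If $C^{t-1}\eta$ is defined, then it is zero.

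*Proof.* Expand in the entries $v_\alpha$ of $x-1$. Expansion is injective modulo $\pi$. On closed forms the Cartier operator is given by
$$C\Big(\sum b_{\mu,\alpha}v^\mu\,d\log v_\alpha\Big)=\sum b_{p\mu,\alpha}^{1/p}\,v^\mu\,d\log v_\alpha .$$
If $f=\sum a_\mu v^\mu$, then $\eta$ has coefficients $b_{\mu,\alpha}=p^{-t}\mu_\alpha a_\mu\bmod\pi$. Since $a_\mu\in p\pi\mathcal O$, these vanish whenever $p^{t-1}$ divides $\mu$. ∎

**Proof of Theorem C(1).** Since $\phi_i$ and $\phi_j$ commute,
$$\pi\mathbf R_{ijkl}=\big(x^{(Q^2)t}q^{(Q^2)}\,[F_i,F_j](x)\big)_{lk}.$$
The differential of $x^{(Q^2)t}q^{(Q^2)}$ is divisible by $Q^2$, and $[F_i,F_j](x)$ is divisible by $\pi$. By (2.3), the form $\pi Q^{-2}d\mathbf R_{ijkl}$ is therefore integral, with reduction $[\xi^s_i,\xi^s_j](\theta_{lk})$.

Lemma 3.1 gives
$$C^{2s-1}[\xi_i^s,\xi_j^s]=\xi^1_j-\xi^1_i,$$
where all operators are formed with the metric $q^{(s)}$. The stated formula now follows from (2.4) and $E^1=dW$. For $i\ne j$ and $(k,l)=(i,j)$, its right side is non-zero by Lemma 2.3(1). By Lemma 6.1, $\pi\mathbf R_{ijij}\notin p\pi\mathcal A$.

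For sharpness, let $q$ have entries in $R$ and let $L=0$. Then $A_r\equiv g^{(Q)}\pmod p$ for all $r$. Suppose that $\Lambda_r=1+\alpha\beta_r$ for all $r$, where $\pi\mid\alpha$ and $\pi\alpha\mid p$. Then (M) and (T) give, modulo $\pi$,
$$\beta_r^tg^{(Q)}+g^{(Q)}\beta_r=0,\qquad(\beta_r)_{km}=(\beta_m)_{kr}.$$
Lemma 2.1 shows that all $\beta_r$ vanish modulo $\pi$. By induction, $\Lambda_r\equiv1\pmod p$. Hence $F_iF_j(x)\equiv x^{(Q^2)}\equiv F_jF_i(x)\pmod p$. ∎

**Proof of Theorem C(2).** First suppose that the data are regular. We may assume $s=\deg X\le r=\deg Y$. Let $Z=XY$ and $Z'=YX$ in $\mathfrak D$. By (2.3), the reduction of $p^{-s-r}d(\mathcal R(X,Y)(x))$ is $\rho(dx)$, where
$$\rho=\xi_X\xi_Y-\xi_Y\xi_X-\xi_Z+\xi_{Z'} .$$
By Lemma 4.1, on $\Omega'$ the projection $\mathrm{pr}_X$ kills the last three terms but not the first. So $\rho\ne0$. Since $\rho$ is $p^{s+r}$-linear, it is non-zero on some $dx_{ab}$.

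If the data are exceptional, then $n=2$. By (1.1), $\phi_1^{(s)}$ commutes with $\phi^{(s)}_1+\phi^{(s)}_2$, and hence with $\phi^{(s)}_2$. So part (1) applies. ∎

Finally we extend (1.2), by the method of [Bu19, BM2]. For $X\in\mathfrak D$ of degree $r$, let $X^0$ be its extension to $\mathcal A$ with $X^0(x)=x^{(p^r)}$. Define $\delta_X$ and $\gamma_X$ by
$$X^0(a)=a^{p^r}+\pi\delta_Xa,\qquad\nabla_X(x)=x^{(p^r)}(1+\pi\gamma_X).$$
In a fixed degree $s$, write $\delta_i=\delta_{\phi_i}$, $\delta_{ij}=\delta_{\phi_i\phi_j}$ and $u_i=\phi_i(\pi)/\pi$. Put
$$t_{ijk}=\sum_mg_{km}^QL^m_{ij}(1),\qquad\tau_{ijk}=t_{ijk}-t_{jki}+t_{kij}.$$

**Proposition 6.2.** For arbitrary data, the following congruences hold modulo $\pi\mathcal A$:
$$2(g^{(Q)}\gamma_{\phi_i})_{kj}\equiv-(\delta_ig_{jk}+\delta_jg_{ik}-\delta_kg_{ij})+\tau_{ijk},\tag{6.1}$$
$$\begin{aligned}\mathbf R_{ijkl}\equiv{}&-\tfrac12(\delta_{jl}g_{ik}-\delta_{jk}g_{il}-\delta_{il}g_{jk}+\delta_{ik}g_{jl})\\&+\tfrac12(u_i\tau_{jkl}^Q-u_j\tau_{ikl}^Q)\\&-\tfrac12(\delta_{ij}g_{kl}-\delta_{ji}g_{kl})-\big(g^{(Q^2)}(\gamma_{\phi_i\phi_j}-\gamma_{\phi_j\phi_i})\big)_{lk}.\end{aligned}$$

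The last term is made explicit by (6.1) in degree $2s$. The second line vanishes if $L(1)=0$, and the third vanishes if $\phi_i$ and $\phi_j$ commute. In that case, setting $x=1$ recovers (1.2).

*Proof.* Put $\Gamma_{ijk}=(g^{(Q)}\gamma_{\phi_i})_{kj}$. Since $A_i=g^{(Q)}+\pi\delta_ig$, equations (M) and (T) give, modulo $\pi$,
$$\Gamma_{ijk}+\Gamma_{ikj}\equiv-\delta_ig_{jk},\qquad \Gamma_{ijk}-\Gamma_{jik}\equiv t_{ijk}.$$
Lemma 2.1 yields (6.1).

Next, $F_iF_j(x)\equiv x^{(Q^2)}(1+\pi u_i\gamma_{\phi_j}^{(Q)})\pmod{\pi^2}$. Hence
$$\mathbf R_{ijkl}\equiv u_i\Gamma_{jkl}^Q-u_j\Gamma_{ikl}^Q-\big(g^{(Q^2)}(\gamma_{\phi_i\phi_j}-\gamma_{\phi_j\phi_i})\big)_{lk}\pmod\pi.$$
Expanding $\phi_i^0\phi_j^0(a)$ modulo $\pi^2$ gives $u_i(\delta_ja)^Q\equiv\delta_{ij}a\pmod\pi$. Substituting (6.1) and using this congruence completes the proof. ∎
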